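\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\GX{\mathcal{G}\!X}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
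\DeclareMathOperator{\diag}{diag}

\title{Small modifications with and without bordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barban, Romano, Sol\'a Conde and Urbinati realized small modifications by $\C^*$-actions which are bordisms, assuming that a bigraded section ring is finitely generated. We prove that this assumption holds automatically, in every dimension, on a klt pair whose anti-log canonical divisor is nef along the indeterminacy locus of the map. We then show that it cannot be removed in general. There is a small modification between smooth rational projective threefolds which is not realized by any chain of bordisms, and is not even a composition of small morphisms of complete normal varieties and their inverses. This map is crepant for log canonical Calabi--Yau pairs, so the klt condition is sharp. We also characterize the birational maps of normal projective varieties that are realized by a bordism.
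\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A $\C^*$-action on a projective variety has several geometric quotients, and they are birational to one another. Thaddeus \cite{Th} described the maps between them as flips, W{\l}odarczyk \cite{Wl} used them to factor birational maps, and Hu and Keel \cite{HK} linked variation of quotients to finite generation of section rings. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{WORS1,WORS4} studied the inverse problem. Given a birational map $\phi:Y_-\dashrightarrow Y_+$, one looks for a \emph{geometric realization} of $\phi$: a projective variety with a $\C^*$-action whose sink and source are divisors isomorphic to $Y_-$ and $Y_+$, and whose general orbit joins $y$ to $\phi(y)$. The most economical realizations are the \emph{bordisms}, in which the orbits that fail to join sink and source fill no divisor. The map realized by a bordism is a small modification, and the quotients of the bordism factor it into flips.

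The main theorem of Barban, Romano, Sol\'a Conde and Urbinati \cite[Theorem~1.2]{BRUS} produces a bordism from a small modification that satisfies a finite generation condition. We use their condition in the following symmetric form; Remark~\ref{rem:cone} explains why the symmetry is needed.

\begin{definition}\label{def:MDB}
Let $\phi:Y_-\dashrightarrow Y_+$ be a small modification of normal projective varieties. A \emph{polarization} of $\phi$ is a pair of divisors $(L_-,L_+)$, each of them Cartier on both varieties, with $L_-$ ample on $Y_-$ and $L_+$ ample on $Y_+$. It is a \emph{Mori Dream Bond} (\emph{MDB}) if the $\C$-algebra
$$R(Y_-;L_-,L_+)=\bigoplus_{a,b\geq 0}\HH^0(Y_-,aL_-+bL_+)$$
is finitely generated.
\end{definition}

Polarizations exist whenever $Y_\pm$ are $\Q$-factorial, and the difficulty lies in finite generation. It holds on Mori dream spaces, for which realizations were developed further by Barban, Occhetta and Sol\'a Conde \cite{BOS}. By \cite{BCHM} it also holds under global positivity assumptions, such as being log Fano. In this paper we ask whether it can be dispensed with: \emph{is every small modification, say of smooth projective varieties, realized by a bordism?}

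We first make the correspondence of \cite{BRUS} exact. There an MDB is recovered from a bordism only if the bordism is $\Q$-factorial and equalized at the sink and the source \cite[Theorem~1.3]{BRUS}. Neither assumption is needed.

\begin{theorem}\label{thm:corr}
Let $\phi:Y_-\dashrightarrow Y_+$ be a birational map of normal projective varieties.
\begin{enumerate}
\item If $\phi$ is small and has a polarization, then it has a geometric realization.
\item The map $\phi$ is realized by a bordism if and only if it is small and has a polarization which is an MDB.
\end{enumerate}
\end{theorem}

Our first main result replaces finite generation by a numerical condition that involves only the indeterminacy locus $\Ind(\phi)\subset Y_-$. No positivity is required of the canonical class on the rest of $Y_-$.

\begin{theorem}\label{thm:exist}
Let $\phi:Y_-\dashrightarrow Y_+$ be a small modification of normal projective varieties. Assume that there is a klt pair $(Y_-,\Delta)$ such that
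$$(K_{Y_-}+\Delta)\cdot C\leq 0\quad\text{for every curve }C\subset \Ind(\phi).$$
Then every polarization of $\phi$ is an MDB. In particular, if $Y_\pm$ are $\Q$-factorial, then $\phi$ is realized by a bordism.
\end{theorem}

\begin{corollary}\label{cor:crepant}
Every crepant small modification between $\Q$-factorial projective klt pairs of dimension three is realized by a bordism. In particular, so is every $K$-equivalence of smooth projective threefolds.
\end{corollary}

Our second main result answers the question above in the negative, even if one allows chains of bordisms with arbitrary normal singularities.

\begin{theorem}\label{thm:example}
For every $n\geq 3$ there is a small modification $\phi:Y_-\dashrightarrow Y_+$ of smooth rational projective $n$-folds with the following properties.
\begin{enumerate}
\item It is not a composition of small morphisms between complete normal varieties and inverses of such morphisms. In particular, it is not a composition of flips, flops and inverse flips.
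\item It is not a composition of maps realized by bordisms, and none of its polarizations is an MDB.
\item It is a crepant map between log canonical pairs $(Y_\pm,\Delta_\pm)$ such that $K_{Y_\pm}+\Delta_\pm\sim 0$.
\end{enumerate}
For $n=3$, each of $Y_\pm$ is the blow-up of $\P^2\times\P^1$ along a smooth elliptic curve.
\end{theorem}

The range $n\geq 3$ is optimal, since a small modification of normal projective surfaces is an isomorphism. The theorem also shows that in Theorem~\ref{thm:exist} one can neither drop the inequality nor weaken klt to log canonical.

The closest factorization results are due to Kawamata. He decomposed into flops the crepant maps of $\Q$-factorial terminal threefolds \cite[Theorem~4.6]{Ka02} and the birational maps between minimal models \cite{Ka08}; see \cite{Ha} for log canonical pairs. Fujino and Sato \cite{FS} showed that the intermediate models between two smooth minimal fourfolds cannot always be taken smooth. In Theorem~\ref{thm:example} no choice of intermediate models works. The obstruction comes from a line bundle of degree zero and infinite order on an elliptic curve, a mechanism that goes back to Rees \cite{Re} and Zariski \cite{Za}.

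\medskip\noindent{\bf Outline.} Section~\ref{sec:prelim} collects the facts on section rings and $\C^*$-actions that we use. Theorem~\ref{thm:corr} is proved in Section~\ref{sec:corr}. In Section~\ref{sec:fg} we deduce Theorem~\ref{thm:exist} and Corollary~\ref{cor:crepant} from a more general statement on finite generation (Theorem~\ref{thm:fg}). Section~\ref{sec:example} contains the proof of Theorem~\ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Varieties are irreducible, separated and defined over $\C$. Boundaries of pairs are effective $\Q$-divisors. A birational map or morphism between complete normal varieties is \emph{small} if it is an isomorphism in codimension one. A small birational map is also called a \emph{small modification}. We use it to identify the function fields, the Weil divisors and their spaces of sections on the two varieties. The stable base locus of a $\Q$-Cartier divisor $L$ is denoted by $\mathbf B(L)$. A birational map of pairs is \emph{crepant} if the two log canonical divisors have the same pullback to a common resolution.

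\subsection{Section rings}\label{ssec:rings}

For $\Q$-divisors $D_1,D_2$ on a normal projective variety $Y$ we set
$$R(Y;D_1,D_2)=\bigoplus_{(a,b)\in\N^2}\HH^0(Y,\lfloor aD_1+bD_2\rfloor),$$
and we define $R(Y;D_1)$ in the same way. These rings are normal domains. We will use the following standard properties; see \cite[Lemma~2.25]{CL} and \cite[Chapter~1]{ADHL} for Veronese subalgebras, and \cite[Lemma~2.8]{HK} for (R3).

\begin{itemize}
\item[(R1)] Finite generation of $R(Y;D_1,D_2)$ is unaffected if $D_i$ is replaced by a divisor $\Q$-linearly equivalent to a positive rational multiple of $D_i$. It passes to the subalgebra graded by any finitely generated submonoid of $\N^2$.
\item[(R2)] If $D_3$ is a positive rational combination of $D_1,D_2$, and both $R(Y;D_1,D_3)$ and $R(Y;D_3,D_2)$ are finitely generated, then so is $R(Y;D_1,D_2)$.
\item[(R3)] If $D_1,D_2$ are ample, then $R(Y;D_1,D_2)$ is finitely generated.
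\end{itemize}

We also need the following case of \cite[Corollary~1.1.9]{BCHM}.

\begin{theorem}\label{thm:BCHM}
Let $W$ be a smooth projective variety, let $(W,\Delta_0)$ and $(W,\Delta_1)$ be klt pairs, and let $A$ be an ample $\Q$-divisor. Then the ring $R(W;K_W+\Delta_0+A,K_W+\Delta_1+A)$ is finitely generated.
\end{theorem}

\subsection{GIT-quotients and bordisms}\label{ssec:GIT}

We follow \cite[\S2]{BRUS}. Let $\C^*$ act nontrivially on a normal projective variety $X$. After dividing by the kernel we may assume that the action is faithful. For a connected component $Y$ of the fixed locus, the \emph{cells} $X^+(Y)$ and $X^-(Y)$ consist of the points whose limit for $t\to 0$, respectively $t\to\infty$, lies in $Y$. The \emph{sink} $Y_-$ and the \emph{source} $Y_+$ are the components for which $X^-(Y_-)$ and $X^+(Y_+)$ are open and dense. The other components are \emph{inner}.

Let $L$ be a linearized ample line bundle. Its weights $a_0<\dots<a_r$ on the fixed components are the \emph{critical values}; the extreme ones are attained exactly at $Y_-$ and $Y_+$. Write $\HH^0(X,mL)_k$ for the space of sections of weight $k$. For $\tau\in[a_0,a_r]\cap\Q$, the normal projective variety
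$$\GX(\tau)=\Proj\bigoplus_{m\geq 0,\ m\tau\in\Z}\HH^0(X,mL)_{m\tau}$$
is a GIT-quotient of $X$. A point is semistable (resp.\ stable) for $\tau$ when $\tau$ lies in the closed (resp.\ open) interval bounded by the weights at its two limits. For $\tau\in(a_i,a_{i+1})$ the quotient is geometric and independent of $\tau$, and is denoted by $\GX(i,i+1)$. There are natural surjective morphisms
\begin{equation}\label{eq:wall}
\GX(i-1,i)\longrightarrow\GX(a_i)\longleftarrow\GX(i,i+1),\qquad 0<i<r.
\end{equation}

The action is of \emph{B-type} if the retractions $X^\pm(Y_\pm)\to Y_\pm$ induce isomorphisms $\GX(0,1)\simeq Y_-$ and $\GX(r-1,r)\simeq Y_+$. In this case $X$ is called a \emph{geometric realization} of the resulting birational map $Y_-\dashrightarrow Y_+$. It is a \emph{bordism} if, in addition, the cells of all inner components have codimension at least two.

\begin{lemma}\label{lem:small}
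Let $X$ be a bordism, let $X^\circ=X^-(Y_-)\cap X^+(Y_+)$, and let $U=X^\circ/\C^*$. Then $U$ is an open subset of every $\GX(i,i+1)$, with complement of codimension at least two, and the morphisms \eqref{eq:wall} are small.
\end{lemma}

\begin{proof}
The points of $X^\circ$ are stable for every $\tau\in(a_0,a_r)$, so $U$ is open in each of the corresponding quotients. The complement of $X^\circ$ is the union of $Y_-$, $Y_+$ and the cells of the inner components. It therefore meets each stable locus in codimension at least two. The fibers of a geometric quotient are curves, which gives the first claim. The morphisms \eqref{eq:wall} are the identity on $U$, which gives the second.
\end{proof}

\section{The correspondence between MDBs and bordisms}\label{sec:corr}

In this section we prove Theorem~\ref{thm:corr}.

\subsection{From MDBs to bordisms}

We apply the construction of \cite[\S4]{BRUS} to a subalgebra of the section ring. Let $(L_-,L_+)$ be a polarization of a small modification $\phi$, and write $R=R(Y_-;L_-,L_+)=\bigoplus R_{a,b}$. Choose two-dimensional rational polyhedral cones $\cC_-\ni(1,0)$ and $\cC_+\ni(0,1)$ in the first quadrant, such that $aL_-+bL_+$ is ample on $Y_\pm$ for all nonzero $(a,b)\in\cC_\pm$.

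\begin{proposition}\label{prop:construct}
Let $R'\subset R$ be a finitely generated normal bigraded subalgebra containing $R_{a,b}$ for all $(a,b)\in\cC_-\cup\cC_+$. Let $X=\Proj R'$ for the grading by $a+b$, with the $\C^*$-action given by the grading by $b$. Then $X$ is a geometric realization of $\phi$. If $R'=R$, then $X$ is a bordism.
\end{proposition}

\begin{proof}
The variety $X$ is normal and projective. Let $0\neq f\in R_{a,0}$ with $a>0$. Multiplication by a high power of $f$ moves any given degree into $\cC_-$, so $R'_f=R_f$. The open set $Y_f\subset Y_-$ where $f$ does not vanish is affine, and
$$D_+(f)=\Spec\bigoplus_{b\geq0}\HH^0(Y_f,b(L_+-L_-)).$$
The union of these charts is therefore an invariant open set $X_-\subset X$, isomorphic to the total space of a line bundle over $Y_-$, on which $\C^*$ acts by scaling the fibers. Symmetrically, $X$ contains the total space $X_+$ of a line bundle over $Y_+$, with the opposite action. Thus the two zero sections are the sink and the source, the sets $X_\pm$ are their cells, and the action is of B-type. Both bundle projections identify $\C(X)^{\C^*}$ with the common function field of $Y_\pm$, so the induced map is $\phi$.

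Now let $R'=R$. Choose a common open subset $U$ of $Y_\pm$ whose complements have codimension at least two. The parts of $X_\pm$ over $U$ glue to an open subset $X_U\simeq\P(\cO_U(L_-)\oplus\cO_U(L_+))$ of $X$, which meets no cell of an inner component. Since $R=\bigoplus_m\HH^0(X_U,\cO(m))$, for every homogeneous $g\in R$ of positive degree we have
$$\cO(D_+(g)\cap X_U)=R_{(g)}=\cO(D_+(g)).$$
Removing a prime divisor from a normal affine variety strictly enlarges its ring of regular functions. Hence $X\setminus X_U$ contains no divisor, and $X$ is a bordism.
\end{proof}

By (R1) and (R3), the spaces $R_{a,b}$ with $(a,b)\in\cC_-\cup\cC_+$ generate a finitely generated algebra. Its normalization is bigraded and contained in $R$, so it can be taken as $R'$. This proves Theorem~\ref{thm:corr}(1). Taking $R'=R$ gives the ``if'' part of (2).

\subsection{From bordisms to MDBs}

Nontrivial isotropy along divisors can be recorded by rational coefficients, as in the theory of Altmann and Hausen \cite{AH}. Let $X$ be a bordism and let $L$ be a very ample line bundle, linearized so that $a_0=0$. Put $\delta=a_r$, and let $X^\circ$ and $U$ be as in Lemma~\ref{lem:small}.

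\begin{proposition}\label{prop:converse}
There are $\Q$-divisors $A,N$ on $U$ and isomorphisms, compatible with products,
$$\HH^0(X,mL)_k\simeq\HH^0(U,\lfloor mA+kN\rfloor),\qquad 0\leq k\leq m\delta.$$
For every $i$ and every rational $\tau\in(a_i,a_{i+1})$, the divisor $A+\tau N$ is $\Q$-Cartier and ample on $\GX(i,i+1)$.
\end{proposition}

\begin{proof}
Fix a nonzero $s\in\HH^0(X,L)_0$ and a nonzero rational function $w$ of weight one, which exists because the action is faithful. The rational sections of $mL$ of weight $k$ are the products $fs^mw^k$ with $f\in\C(U)$. The divisor of such a section is invariant. The invariant prime divisors of $X$ are $Y_-$, $Y_+$ and the closures $e(D)$ of the preimages in $X^\circ$ of the prime divisors $D\subset U$.

Define $n_D>0$ by $\ord_{e(D)}f=n_D\ord_Df$ for $f\in\C(U)^*$, and set
$$A=\sum_D\frac{\ord_{e(D)}s}{n_D}\,D,\qquad N=\sum_D\frac{\ord_{e(D)}w}{n_D}\,D.$$
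Then $fs^mw^k$ has no pole along any $e(D)$ if and only if $f\in\HH^0(U,\lfloor mA+kN\rfloor)$. Since the action is of B-type, a nonzero $f$ is pulled back by each of the retractions onto $Y_\pm$, so $\ord_{Y_\pm}f=0$. Thus $\ord_{Y_\pm}(fs^mw^k)$ is a linear function of $(m,k)$ alone. It is nonnegative at $(1,0)$ and at $(1,\delta)$, because $L$ has nonzero sections of weights $0$ and $\delta$. It is therefore nonnegative for $0\leq k\leq m\delta$, which proves the first assertion.

For $m$ sufficiently divisible, the sections in $\HH^0(X,mL)_{m\tau}$ have no common zero on $X^\circ$ and define a closed embedding of $\GX(i,i+1)$. So the linear system $|m(A+\tau N)|$ on $\GX(i,i+1)$ has no fixed component and defines a closed embedding. Its members are then the hyperplane sections, which proves the second assertion.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:corr}]
Let $X$ be a bordism realizing $\phi$. The map $\phi$ is small by Lemma~\ref{lem:small}. Applying Proposition~\ref{prop:converse} to two values of $\tau$ in each of the intervals $(a_0,a_1)$ and $(a_{r-1},a_r)$, we see that $A$ and $N$ are $\Q$-Cartier on both $Y_-$ and $Y_+$. Choose rational numbers $\tau_-<\tau_+$ in the first and in the last interval, respectively. For $d$ sufficiently divisible, the divisors $L_\pm=d(A+\tau_\pm N)$ form a polarization of $\phi$. Their section ring is the part of the finitely generated algebra $\bigoplus_{m,k}\HH^0(X,mL)_k$ graded by the monoid generated by $(d,d\tau_-)$ and $(d,d\tau_+)$. Hence it is finitely generated.
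\end{proof}

\begin{remark}\label{rem:cone}
In \cite[Definition~1.1]{BRUS} the divisor $L_-$ is not required to be Cartier on $Y_+$, although this is used in the proof of \cite[Proposition~4.8]{BRUS}. The requirement cannot be omitted. Let $Y_+\subset\P^4$ be a quadric of rank four and let $\phi:Y_-\to Y_+$ be a small resolution. All section rings on the toric variety $Y_-$ are finitely generated. However, a divisor that is Cartier on $Y_+$ has degree zero on the exceptional curve. So $\phi$ has no polarization, and by Theorem~\ref{thm:corr} no bordism realizes it.
\end{remark}

\section{From klt pairs to MDBs}\label{sec:fg}

The following statement localizes finite generation on log Fano varieties \cite[Corollary~1.3.2]{BCHM} to the base locus of a single divisor.

\begin{theorem}\label{thm:fg}
Let $(Y,\Delta)$ be a projective klt pair. Let $A$ and $L$ be $\Q$-Cartier $\Q$-divisors, with $A$ ample and $L$ effective. Assume that $(K_Y+\Delta)\cdot C\leq0$ for every curve $C\subset\mathbf B(L)$. Then $R(Y;A,A+tL)$ is finitely generated for every rational $t>0$.
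\end{theorem}

The proof advances along the ray $A+tL$ in steps of fixed length, and needs no termination of flips. At each step the mobile part of the divisor already reached is used to write the next ring as an adjoint ring. The use of mobile parts to produce adjoint divisors is familiar from the construction of flips by Shokurov and by Hacon and M\textsuperscript{c}Kernan (see \cite{HM}).

By (R1) we may rescale $A$ and $L$, and so assume that
$$A-(K_Y+\Delta)\text{ is ample},\qquad (Y,\Delta+L)\text{ is klt}.$$
Put $M_t=A+tL$. Let $k\geq0$ be an integer such that $R(Y;M_k)$ is finitely generated; this holds for $k=0$. We will show that $R(Y;M_k,M_{k+1})$ is finitely generated. Then so is $R(Y;M_{k+1})$, and the theorem follows by induction on $k$, using (R1) and (R2).

A Veronese subalgebra of $R(Y;M_k)$ is generated in degree one. Resolving the corresponding linear system, we obtain a projective log resolution $p:W\to Y$ of $(Y,\Delta+L)$ and a decomposition into $\Q$-divisors
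$$p^*M_k=P+F,$$
where $P$ is semiample, $F\geq0$, and $p^*D\geq F$ for every effective $D\sim_\Q M_k$.

\begin{step}\label{step:fixed}
Let $D$ be an effective $\Q$-divisor such that either $D\sim_\Q kL$, or $D\sim_\Q M_t$ for some rational $t\geq k$. Then $p^*D\geq F$.
\end{step}

\begin{proof}
Choose an effective $A'\sim_\Q A$ such that $p^*A'$ and $F$ have no common component. In the first case $D+A'\sim_\Q M_k$, so $p^*D\geq F$. In the second case we may assume $t>k$. Then $\frac ktD+(1-\frac kt)A'\sim_\Q M_k$, and so $p^*D\geq\frac kt\,p^*D\geq F$.
\end{proof}

\begin{step}\label{step:nef}
The divisor $N=P-p^*(K_Y+\Delta)$ is nef and big.
\end{step}

\begin{proof}
For every effective $D\sim_\Q kL$ we have
\begin{equation}\label{eq:N}
N\sim_\Q p^*\bigl(A-(K_Y+\Delta)\bigr)+(p^*D-F),
\end{equation}
and $0\leq p^*D-F\leq p^*D$ by Step~\ref{step:fixed}. In particular $N$ is big. Let $C\subset W$ be an irreducible curve. If $p(C)\subset\mathbf B(L)$, then $N\cdot C\geq P\cdot C\geq0$ by the hypothesis. Otherwise we may choose $D$ with $p(C)\not\subset\Supp D$. Then $C$ is not contained in the support of $p^*D-F$, and $N\cdot C\geq0$ by \eqref{eq:N}.
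\end{proof}

\begin{step}
The ring $R(Y;M_k,M_{k+1})$ is finitely generated.
\end{step}

\begin{proof}
For $i=0,1$ write
$$K_W+\Delta_i=p^*(K_Y+\Delta+iL)+E_i,$$
where $(W,\Delta_i)$ is klt and $E_i$ is effective and $p$-exceptional. Set
$$D_i=K_W+\Delta_i+N=p^*M_{k+i}-F+E_i.$$
By Step~\ref{step:nef} and Kodaira's lemma, $N\sim_\Q A_W+N'$, where $A_W$ is ample and $N'$ is effective and so small that both pairs $(W,\Delta_i+N')$ are klt. Hence $R(W;D_0,D_1)$ is finitely generated, by Theorem~\ref{thm:BCHM} and (R1).

Let $d>0$ be such that $dM_k$, $dM_{k+1}$, $dF$, $dE_0$ and $dE_1$ are Cartier. For $a,b\in d\N$ we claim that
$$\HH^0(W,aD_0+bD_1)=\HH^0(Y,aM_k+bM_{k+1}).$$
The inclusion $\subset$ holds because $F$ is effective and the $E_i$ are exceptional. Conversely, $aM_k+bM_{k+1}=(a+b)M_t$ with $t\geq k$. By Step~\ref{step:fixed}, the pullback of every member of this linear system contains $(a+b)F$, which gives the inclusion $\supset$. We conclude by (R1).
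\end{proof}

This completes the proof of Theorem~\ref{thm:fg}.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $(L_-,L_+)$ be a polarization. If $\phi$ is defined at $y\in Y_-$, then a member of $|mL_+|$ on $Y_+$ that avoids $\phi(y)$ has a strict transform that avoids $y$. So $\mathbf B(L_+)\subset\Ind(\phi)$ on $Y_-$. By Theorem~\ref{thm:fg} and (R1), the ring $R(Y_-;L_-,L_-+tL_+)$ is finitely generated for every $t>0$. For $t\gg0$ the divisor $L_-+tL_+$ is ample on $Y_+$, so $R(Y_+;L_-+tL_+,L_+)$ is finitely generated by (R3). By (R2), the pair $(L_-,L_+)$ is an MDB. The last assertion follows from Theorem~\ref{thm:corr}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crepant}]
As in the proof of \cite[Theorem~4.6]{Ka02}, we check that $K_{Y_-}+\Delta$ has degree zero on every irreducible curve $C\subset\Ind(\phi)$. Let $p$ and $q$ be the projections of the normalized graph of $\phi$ to $Y_-$ and $Y_+$. By Zariski's main theorem, $p^{-1}(C)$ contains a surface. Since $\phi$ is small, $q$ contracts a curve $\gamma$ on this surface. The morphism $(p,q)$ is finite, so $p(\gamma)=C$. Crepancy gives $p^*(K_{Y_-}+\Delta)\cdot\gamma=0$, as required. Thus Theorem~\ref{thm:exist} applies. Finally, a $K$-equivalence of smooth projective varieties is small \cite[Lemma~4.2]{Ka02}.
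\end{proof}

\section{An example: a small modification with no factorization into flips}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. The map will be an elementary transformation of $\P^2\times\P^1$ along a plane curve with a point of multiplicity eight. We will attach a sign to every complete normal variety isomorphic to $Y_-$ in codimension one. Small morphisms will preserve the sign, while $Y_-$ and $Y_+$ will have opposite signs.

\subsection{Construction of the small modification}

\begin{setup}\label{setup}
Let $\Gamma$ be an elliptic curve, and let $D,A$ be divisors of degree two such that $A-D$ has infinite order in $\Pic^0(\Gamma)$. Fix bases $s=(s_0,s_1)$ of $\HH^0(\Gamma,D)$ and $u=(u_0,u_1)$ of $\HH^0(\Gamma,A)$. We also write $s,u:\Gamma\to\P^1$ for the two double covers, and we let $\iota$ be the covering involution of $s$. Choose general sections
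$$\sigma\in\HH^0(\Gamma,4D),\qquad\tau\in\HH^0(\Gamma,5D).$$
Then $\sigma$ has eight simple zeros $p_1,\dots,p_8$, at which $\tau$ does not vanish. These points have distinct images under each of $s$, $u$ and $u\circ\iota$, because the members of $|4D|$ containing a fiber of a given double cover form a hypersurface. Define
$$\nu=(s_0\sigma:s_1\sigma:\tau):\Gamma\longrightarrow\P^2,\qquad\Lambda=\nu(\Gamma),\qquad o=(0:0:1).$$
\end{setup}

Since $A\not\sim D$, the map $(s,u):\Gamma\to\P^1\times\P^1$ is birational onto a curve $\Gamma_0$ of bidegree $(2,2)$. As $\Gamma_0$ has arithmetic genus one, this map is an embedding. The same holds for $(s,u\circ\iota)$.

\begin{lemma}\label{lem:curves}
The map $\nu$ is birational onto $\Lambda$, which has degree $10$. The maps $(\nu,u)$ and $(\nu,u\circ\iota)$ embed $\Gamma$ in $\P^2\times\P^1$. Each of their images, denoted by $\Gamma_-$ and $\Gamma_+$, meets $\{o\}\times\P^1$ in eight reduced points.
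\end{lemma}

\begin{proof}
The scheme $\nu^{-1}(o)$ consists of the reduced points $p_i$. The corresponding branches have the distinct tangent directions $s(p_i)$, so $\nu$ is birational onto its image, and $\deg\Lambda=\deg5D=10$. Away from the $p_i$, the composition of $\nu$ with the projection from $o$ is $s$, so the two maps are injective and unramified there. At the $p_i$ they are unramified because $\nu$ is, and they take distinct values by the choice of $\sigma$.
\end{proof}

Let $Y_\pm$ be the blow-up of $\P^2\times\P^1$ along $\Gamma_\pm$, with exceptional divisor $E_\pm$. These are smooth rational projective threefolds, and all their fibers over $\P^2$ have dimension one. Over a general point of $\Lambda$ the fiber has two components: the strict transform of $\P^1$ and a fiber $e_\pm$ of $E_\pm\to\Gamma_\pm$.

\begin{lemma}\label{lem:phi}
There is a small modification $\phi:Y_-\dashrightarrow Y_+$ over $\P^2$, which is an isomorphism over $\P^2\setminus\Sing\Lambda$. Under this isomorphism, $e_-$ and $e_+$ are the two different components of the fiber over a general point of $\Lambda$.
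\end{lemma}

\begin{proof}
The line bundle $\cO(d-2,-1)$ on $\P^1\times\P^1$ has no cohomology. Hence every section of $dD+A$ on $\Gamma\simeq\Gamma_0$ is the restriction of a form of bidegree $(d,1)$. Viewing $u$ as a column vector, we find $2\times2$ matrices $\Phi_4,\Phi_5$ of binary forms of degrees $4$ and $5$ such that
$$\sigma u=\Phi_4(s)\,u,\qquad\tau u=\Phi_5(s)\,u.$$
Consider the matrix of quintics on $\P^2$
$$\Phi=x_2\Phi_4(x_0,x_1)-\Phi_5(x_0,x_1).$$
Let $q\in\Gamma$ be general, and trivialize $\cO(D)$ at $q$ and $\iota q$ so that $s(q)=s(\iota q)$ in $\C^2$. At the point $(s_0(q),s_1(q),x_2)$, the matrix $\Phi$ has the independent eigenvectors $u(q)$ and $u(\iota q)$, with eigenvalues
$$x_2\sigma(q)-\tau(q)\qquad\text{and}\qquad x_2\sigma(\iota q)-\tau(\iota q).$$
At $\nu(q)$ the first eigenvalue vanishes. The second does not, since $\nu(q)\neq\nu(\iota q)$. So $\det\Phi$ is a nonzero form of degree $10$ vanishing on $\Lambda$, that is, an equation of $\Lambda$. Moreover, the kernel and the image of $\Phi$ at $\nu(q)$ are spanned by $u(q)$ and $u(\iota q)$, respectively.

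Near a smooth point of $\Lambda$, with local equation $\lambda$, we have $\Phi=\diag(1,\lambda)$ in suitable frames of the source and the target. Hence, over $\P^2\setminus\Sing\Lambda$, the map $(x,y)\mapsto(x,\Phi(x)y)$ is an elementary transformation of $\P^1$-bundles. It lifts to an isomorphism from the blow-up of the kernel curve to the blow-up of the image curve, which takes the strict transform of each fiber over $\Lambda$ to an exceptional curve. The kernel curve is $\Gamma_-$ and the image curve is $\Gamma_+$. The preimages of the finite set $\Sing\Lambda$ in $Y_\pm$ are curves, so the resulting map $\phi$ is small.
\end{proof}

Let $\Theta$ be the pullback of the line $\{x_2=0\}\subset\P^2$, and let $\Xi$ be the pullback to $Y_-$ of a point of $\P^1$. The equation of $\Gamma_0$, read as a form in $x_0,x_1$ and the coordinates of $\P^1$, defines a surface of bidegree $(2,2)$ in $\P^2\times\P^1$. This surface contains $\Gamma_-$ and is smooth outside $\{o\}\times\P^1$. Its strict transform in $Y_-$ is a prime divisor
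$$G\sim2\Theta+2\Xi-E_-.$$
We define a linear form on $\Pic(Y_-)=\Pic(Y_+)$ by
$$\chi(H)=H\cdot e_+-H\cdot e_-.$$

\begin{lemma}\label{lem:chi}
The kernel of $\chi$ is generated by $G$ and $\Theta$. The form $\chi$ is positive on the ample divisors of $Y_-$ and negative on the ample divisors of $Y_+$.
\end{lemma}

\begin{proof}
The first claim follows from $\chi(a\Theta+b\Xi-cE_-)=b-2c$. By Lemma~\ref{lem:curves}, the strict transform of $\{o\}\times\P^1$ in $Y_\pm$ is numerically equivalent to $e_-+e_+-8e_\pm$. An ample divisor $H$ on $Y_-$ therefore satisfies $H\cdot e_+>7H\cdot e_->0$. On $Y_+$ the roles of $e_-$ and $e_+$ are exchanged.
\end{proof}

\subsection{An auxiliary threefold}

Let $\F_1$ be the blow-up of $\P^2$ at $o$. The threefold $\F_1\times\P^1$ is a $\P^1$-bundle over $\P^1\times\P^1$, and the exceptional divisor $S_0$ over $\{o\}\times\P^1$ is a section. Let $G_0$ be the part of this bundle over $\Gamma_0$. The strict transform of $\Gamma_-$ is a section of $G_0\to\Gamma_0$, and it meets $S_0$ transversally at the points $p_i$.

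Let $W$ be the blow-up of $\F_1\times\P^1$ along this curve, with exceptional divisor $E$ and projection $\pi:W\to\P^2$. The fiber $S=\pi^{-1}(o)$ is the blow-up of $S_0\simeq\P^1\times\P^1$ at the eight points $p_i\in\Gamma_0$. The varieties $W$ and $Y_-$ coincide over $\P^2\setminus\{o\}$. So the prime divisors of $W$ are $S$ and the strict transforms of those of $Y_-$, for which we keep the same letters. In particular $G\subset W$ is isomorphic to $G_0$. On $W$ we have
\begin{equation}\label{eq:KW}
G\sim2(\Theta-S)+2\Xi-E,\qquad K_W\sim-3\Theta+S-2\Xi+E\sim-G-S-\Theta.
\end{equation}
The restriction $G|_S$ is the strict transform $\Gamma_S\sim-K_S$ of $\Gamma_0$. The class $D_S=-S|_S$ is the pullback of $\cO(1,0)$. Thus
$$\Gamma_S^2=0,\qquad\Gamma_S\cdot D_S=2,\qquad D_S^2=0,$$
and the irreducible curve $\Gamma_S$ is nef. Put $W^0=W\setminus\Theta$; it contains $S$, and it is the preimage of an affine plane.

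\begin{lemma}\label{lem:W}
The following hold.
\begin{enumerate}
\item Every regular function on $S\setminus\Gamma_S$ is constant.
\item The divisor $G$ is not big on $Y_-$.
\item For every $k\geq0$, the image of the restriction map
$$\HH^0(W^0,kG-S)\longrightarrow\HH^0(S,k\Gamma_S+D_S)$$
has dimension at least $2k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normal bundle of $\Gamma_S$ in $S$ has class $2D+2A-\sum p_i\sim2(A-D)$. It has degree zero and infinite order, so none of its positive powers has a nonzero section. By induction on $k$ we get $\HH^0(S,k\Gamma_S)=\C$ for all $k\geq0$.

(2) Otherwise there is an effective divisor $H\sim kG$ on $Y_-$, with $k>0$, that does not contain $G$. Its strict transform in $W$ is linearly equivalent to $kG-dS$ for some $d\in\Z$. Its restriction to $S$ is effective, of class $k\Gamma_S+dD_S$. Intersecting with $\Gamma_S$ gives $d\geq0$. A general fiber $\gamma$ of the ruling $G\to\Gamma_0$ in $W$ satisfies
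$$\Theta\cdot\gamma=S\cdot\gamma=E\cdot\gamma=1,\qquad\Xi\cdot\gamma=0,$$
so $G\cdot\gamma=-1$ by \eqref{eq:KW}. Thus $(kG-dS)\cdot\gamma=-k-d<0$, which forces $H$ to contain $G$, a contradiction.

(3) The divisor $-S$ is $\pi$-nef, being pulled back from a relatively ample divisor on $\F_1$. The surface $G$ is finite over $\F_1$, so the only curve in $G$ contracted by $\pi$ is $\Gamma_S$. Since $G\cdot\Gamma_S=0$, the divisor $G$ is $\pi$-nef as well. It has degree two on the general fiber. Hence
$$(kG-2S)-K_W\sim(k+1)G-S+\Theta$$
is $\pi$-nef and $\pi$-big. The relative Kawamata--Viehweg theorem \cite[Theorem~1-2-3]{KMM} gives $R^1\pi_*\cO_W(kG-2S)=0$, and so $\HH^1(W^0,kG-2S)=0$. The restriction map is therefore surjective. Finally, $\HH^2(S,k\Gamma_S+D_S)=0$ by Serre duality, and Riemann--Roch gives
$$h^0(S,k\Gamma_S+D_S)\geq1+\tfrac12(k\Gamma_S+D_S)\cdot((k+1)\Gamma_S+D_S)=2k+2.\qedhere$$
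\end{proof}

\subsection{The sign of a small model}

To treat all dimensions at once, fix $n\geq3$, put $Q=\P^{n-3}$, and let $T\subset Q$ be a hyperplane, with $T=0$ if $n=3$. Divisors pulled back to a product keep their names. We extend $\chi$ to $\Pic(Y_-\times Q)$ by setting $\chi(T)=0$. Let $v$ be the valuation of $\C(Y_-\times Q)$ given by the order along $S\times Q\subset W\times Q$.

A \emph{small model} is a complete normal variety $Y'$ together with a small modification $Y_-\times Q\dashrightarrow Y'$. For such a model, let $\cH(Y')$ be the set of effective Weil divisors $H$ on $Y'$ such that $Y'\setminus\Supp H$ is affine and meets the center of $v$.

The complement of a dense affine open subset of a normal variety has pure codimension one. Hence every affine open set meeting the center of $v$ arises from some $H\in\cH(Y')$, and in particular $\cH(Y')\neq\emptyset$. The set $\cH(Y')$ is closed under addition, because $Y'$ is separated and the center of $v$ is irreducible.

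\begin{proposition}\label{prop:key}
For every small model $Y'$ and every $H\in\cH(Y')$ we have $\chi(H)\neq0$.
\end{proposition}

\begin{proof}
The ring
$$\cB=\cO(Y'\setminus\Supp H)=\bigcup_{k\geq0}\HH^0(Y_-\times Q,kH)$$
is finitely generated, and $v\geq0$ on it. Its fraction field is $\C(Y_-\times Q)$, so $H$ is big on $Y_-\times Q$.

Suppose that $\chi(H)=0$. By Lemma~\ref{lem:chi} we may write $H\sim mG+j\Theta+lT$. Since $H$ is big, we may take $l>0$, and $mG+j\Theta$ is big on $Y_-$. Restricting to a general fiber over $\P^2$ gives $m>0$, and then $j>0$ by Lemma~\ref{lem:W}(2). Let $h$ be a rational function with divisor $mG+j\Theta+lT-H$ on $Y_-\times Q$. Then $h\in\cB$, so $v(h)\geq0$.

The strict transform $H_W$ of $H$ in $W\times Q$ satisfies
$$H_W\sim mG+j\Theta+lT+v(h)S.$$
For a general $q\in Q$, its restriction to $S\times\{q\}$ is an effective divisor of class $m\Gamma_S-v(h)D_S$. Intersecting with $\Gamma_S$ gives $v(h)\leq0$. Hence $v(h)=0$, and by Lemma~\ref{lem:W}(1) this restriction is the divisor $m\Gamma_S$ itself.

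It follows that $v\geq0$ on the Noetherian ring $\cB_h$. This ring consists of the rational functions whose poles on $Y_-\times Q$ lie in the support of $H+G+\Theta+T$. Consider its ideals
$$I_d=\{f\in\cB_h\mid v(f)\geq d\}.$$
For a general $q$, every element of $\cB_h$ restricts to a regular function on $(S\setminus\Gamma_S)\times\{q\}$, and this function is constant by Lemma~\ref{lem:W}(1). So restriction to $S\times Q$ embeds $\cB_h/I_1$ in $\C(Q)$.

Restriction also embeds $I_1/I_2$ in the space of rational sections of the conormal bundle $\cO(D_S)$ of $S\times Q$. Since $I_1/I_2$ is a finitely generated $\cB_h/I_1$-module, its image spans a vector space of finite dimension over $\C(Q)$.

On the other hand, the elements of $\HH^0(W^0,kG-S)$ have poles only along $G$ and $\Theta$, and vanish along $S$. So they belong to $I_1$. By Lemma~\ref{lem:W}(3), their images include $2k+2$ rational sections of $\cO_S(D_S)$ that are linearly independent over $\C$. The pullbacks of these sections to $S\times Q$ are linearly independent over $\C(Q)$. As $k$ is arbitrary, we have reached a contradiction.
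\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We prove the statements for $\phi\times\mathrm{id}:Y_-\times Q\dashrightarrow Y_+\times Q$.

(1) Let $Y'$ be a small model. If $\chi$ took values of both signs on $\cH(Y')$, it would vanish on a positive integral combination of two of its elements, contradicting Proposition~\ref{prop:key}. So $\chi$ has a constant sign $\varepsilon(Y')\in\{1,-1\}$ on $\cH(Y')$.

Let $g:Y'\to Y''$ be a small morphism of small models, compatible with the maps from $Y_-\times Q$, and let $H''\in\cH(Y'')$. The open set $g^{-1}(Y''\setminus\Supp H'')$ meets the center of $v$. Choose inside it an affine open set that also meets this center, and let $H'\in\cH(Y')$ be its complement. The support of $H'$ contains the strict transform of $H''$. Hence $H'+kH''\in\cH(Y')$ for all $k\geq0$, and taking $k\gg0$ shows that $\varepsilon(Y')=\varepsilon(Y'')$.

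Thus $\varepsilon$ is constant along every chain of small morphisms and their inverses. If $Y'$ is projective, a general member of a very ample linear system belongs to $\cH(Y')$. So Lemma~\ref{lem:chi} gives $\varepsilon(Y_-\times Q)=1$ and $\varepsilon(Y_+\times Q)=-1$, which proves (1).

(2) By Lemma~\ref{lem:small}, a map realized by a bordism is a composition of small morphisms of normal projective varieties and their inverses. So the first claim follows from (1), and the second follows from Theorem~\ref{thm:corr}.

(3) The smooth surfaces $G,S\subset W$ meet transversally along $\Gamma_S$. If $\Theta'$ is the pullback of a general line, then $(W,G+S+\Theta')$ is log smooth, and $K_W+G+S+\Theta'\sim0$ by \eqref{eq:KW}. The maps $W\dashrightarrow Y_\pm$ contract $S$ and extract no divisor. Hence $K_{Y_\pm}+G+\Theta'\sim0$, and the three pairs are crepant to one another. In particular $(Y_\pm,G+\Theta')$ are log canonical. For $n>3$ we add the pullback of the toric boundary of $Q$.
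\end{proof}

\begin{remark}
The sign $\varepsilon$ is defined by means of affine neighborhoods in the Zariski topology. This is why no projectivity is needed for the intermediate models. The argument does not cover factorizations through algebraic spaces, and we make no claim about them.
\end{remark}

\end{document}
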